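\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Spontaneous CPT Violation in QED on an Arbitrary Flat Two-Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-loop vacuum of QED with one Dirac fermion on $T^{2}\times R^{1,1}$ is classified for every shape $\tau$ of the torus and every fermion mass. If the antiperiodic Wilson line has no tachyonic photon mode, it is the only vacuum. Otherwise there are exactly two vacua, exchanged by C and by CPT, and both photon polarizations along the torus are massive. For reduced $\tau$, the symmetry is never broken when ${\rm Re}\,\tau\le1/3$ and is always broken when ${\rm Re}\,\tau=1/2$. All transitions are continuous. The classification fails in more than four spacetime dimensions.
\end{abstract}

\maketitle

The topology of space can select the ground state of a quantum field even when the curvature vanishes. Zero-point energies depend on boundary conditions \cite{Casimir}, and in a gauge theory these conditions become dynamical, because a constant potential along a closed direction shifts the phase acquired by a charged field \cite{Hosotani}.

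For QED on a circle, Ford found that periodic electrons make one photon mode tachyonic \cite{Ford}. Ferrer, de la Incera and Romeo showed that the instability is removed by a constant potential with Wilson phase $\pi$, and interpreted this vacuum as CPT violating \cite{FIR}. However, CPT sends the phase $\pi$ to $-\pi$, which is gauge equivalent to it. A true breaking requires a Wilson loop that is not real. This is known to occur with at least two fermions in five-dimensional QED \cite{GW}, and in non-Abelian theories \cite{UY}.

On tori the one-loop potential is well known \cite{HH}, and its minimization has been studied numerically in $2+1$ dimensions \cite{TS}. The closest rigorous results concern related lattice sums. Baernstein located the minimum of the heat kernel of the hexagonal torus \cite{Baernstein}. Lin and Wang proved that the Green function of any flat torus has at most one pair of critical points besides the half periods \cite{LW}. Chen, Long and Zhang recently proved the same for the heat kernel at any fixed time \cite{CLZ}. The QED potential is a superposition of heat kernels at all times, and for massless electrons it is the biharmonic Green function. The results just quoted do not determine its minima on a general torus, since superposition can change the answer. An example is given at the end.

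The purpose of this paper is to determine these minima for all shapes and masses. Take the shortest period $a$ as the unit of length. Up to an isometry, the period lattice is $\Lambda=Z+\tau Z$ with
\begin{equation}
\tau=\tau_1+ib,\qquad 0\le\tau_1\le\tfrac12,\qquad |\tau|\ge1 .
\end{equation}
A constant potential defines phases $\theta(\lambda)=e{\bf A}\cdot\lambda$ modulo $2\pi$. Let $\theta_*$ be the antiperiodic point, $\theta_*(1)=\theta_*(\tau)=\pi$, and let $H$ be the Hessian of the one-loop potential there. We prove the following for every $\tau$ and every electron mass $m\ge0$.

\begin{itemize}
\item[(i)] If $H$ has no negative eigenvalue, $\theta_*$ is the only global minimum.
\item[(ii)] Otherwise there are exactly two global minima, $\theta$ and $-\theta\ne\theta$. Both are nondegenerate.
\item[(iii)] Case (i) holds whenever $\tau_1\le1/3$, and case (ii) holds whenever $\tau_1=1/2$.
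\end{itemize}

A reflection inequality first confines the minima to a small triangle. Estimates uniform in $m$ then show that every critical point of the triangle other than $\theta_*$ is a nondegenerate minimum, and a connectedness argument counts them. Excluding saddles and then counting is also the strategy of Ref.~\cite{CLZ}, although the saddles are excluded here by a different method. The theta function identities we use are in Ref.~\cite{DLMF}.

Consider the action $\int d^4x\,[-\frac14F_{\mu\nu}^2+\bar\psi(i\gamma^\mu D_\mu-m)\psi]$ with periodic fields. Up to a constant, its one-loop potential is
\begin{equation}
V=\frac{m^2}{\pi^2}\sum_{\lambda\ne0}\frac{K_2(m|\lambda|)}{|\lambda|^2}\cos\theta(\lambda)=\frac{2}{\pi^2}U,\qquad
U=\int_0^\infty\!\mu_0\,(F_t-1)\,dt,
\label{V}
\end{equation}
where
\begin{equation}
F_t=\sum_{\lambda\in\Lambda}e^{-t|\lambda|^2+i\theta(\lambda)},\qquad \mu_n(t)=t\,e^{-m^2/4t-n^2b^2t}.
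\end{equation}
We use the orthogonal coordinates $(y,\chi)$ given by
\begin{equation}
\theta(1)=\pi-y,\qquad \theta(\tau)=\pi+\chi-\tau_1y,
\end{equation}
with metric $dy^2+d\chi^2/b^2$. With $\alpha=\pi\tau_1$, the triangle is
\begin{equation}
\Delta:\qquad 0\le\chi\le\alpha,\qquad 0\le y\le(1-\tau_1)\chi/b^2 .
\label{tri}
\end{equation}

Write $\vartheta_p(z)=\sum_ne^{-pn^2+inz}=\Phi_p(\cos z)$. By the triple product, $\Phi_p$ is an entire function of order zero with positive Taylor coefficients, and its zeros are $-\cosh[(2l-1)p]$, $l\ge1$. For $\tau_1=0$, $F_t$ is a product of two such functions and (i) is immediate. We therefore assume $\tau_1>0$.

Let $\phi_1,\phi_2,\phi_3$ be the phases of $1,-\tau,\tau-1$. The Selling parameters \cite{CS} of the lattice are $(p_1,p_2,p_3)=(|\tau|^2-\tau_1,\,1-\tau_1,\,\tau_1)$, and $p_1\ge p_2\ge p_3$. Comparing Fourier series gives
\begin{equation}
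F_t=\int_0^{2\pi}\frac{dz}{2\pi}\prod_{i=1}^3\vartheta_{tp_i}(z_i-z),\qquad \phi_1\equiv z_3-z_2\ \ \hbox{and cyclically}.
\label{star}
\end{equation}
After a possible change $\theta\to-\theta$ we may take $\phi_i\ge0$ and $\sum\phi_i=2\pi$. Suppose that $\pi<\phi_1<2\pi$, and expand each factor of (\ref{star}) in powers of $\cos^2[(z_i-z)/2]$. Each term is the angular part of a moment of a planar Gaussian vector. By Wick's theorem, $F_t$ is then a series with nonnegative coefficients in $\cos(\phi_2/2)$, $\cos(\phi_3/2)$ and $\cos[(\phi_2+\phi_3)/2]$, so its derivative in $\phi_2$ is negative. The same holds for the other indices, and $\theta=0$ is the maximum. Hence all $\phi_i\le\pi$ at a minimum.

The reflection inequality states that, for $p\ge p'>0$ and $0<\ell p\le\pi$,
\begin{equation}
\vartheta_p(\eta+\ell p)\,\vartheta_{p'}(\eta-\ell p')\ \ge\ \vartheta_p(\eta-\ell p)\,\vartheta_{p'}(\eta+\ell p'),\qquad 0<\eta<\pi,
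\label{refl}
\end{equation}
strictly if $p>p'$. To prove it, put $h=\ell p$, $\Phi=\Phi_{p/2}$ and
\[
W=2\vartheta_p(\eta+h)\vartheta_p(\eta-h)=\Phi(\cos\eta)\Phi(\cos h)+\Phi(-\cos\eta)\Phi(-\cos h).
\]
With $k_\pm=(\partial_h+h/p)\Phi(\pm\cos h)$, the heat equation gives
\begin{equation}
W\frac{d}{dp}\ln\frac{\vartheta_p(\eta+\ell p)}{\vartheta_p(\eta-\ell p)}
=\partial_\eta\Big(\partial_h+\frac hp\Big)W=\sin\eta\,\big[k_-\Phi'(-\cos\eta)-k_+\Phi'(\cos\eta)\big].
\label{dp}
\end{equation}
Poisson summation shows that $\Phi(\cos h)\pm\Phi(-\cos h)\propto e^{-h^2/2p}\Psi(\pm\nu)$, where $\Psi=\Phi_{\pi^2/2p}$ and $\nu=\cosh(\pi h/p)$. Thus $k_-+k_+>0$ and
\begin{equation}
\frac{k_--k_+}{k_-+k_+}=\frac{\Psi'(-\nu)}{\Psi'(\nu)}=\prod_l\frac{\nu_l-\nu}{\nu_l+\nu},
\label{prod}
\end{equation}
where the zeros $-\nu_l$ of $\Psi'$ interlace those of $\Psi$. The product therefore has exactly one zero in $0<h<3\pi/2$, and this zero is simple. At $h=\pi$ we have $k_-/k_+=\Phi(1)/\Phi(-1)>1$, so the zero lies beyond $\pi$, and (\ref{prod}) decreases on $(0,\pi]$. Since $\Phi$ is convex and log-concave on $[-1,1]$,
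\[
\frac{k_-}{k_+}\ge\frac{\Phi(1)}{\Phi(-1)}>\frac{\Phi'(1)}{\Phi'(-1)}>\frac{\Phi'(\cos\eta)}{\Phi'(-\cos\eta)} .
\]
Hence (\ref{dp}) is positive, which proves (\ref{refl}).

Apply (\ref{refl}) to the factors $2,3$ of (\ref{star}), with $\ell=\phi_1/[t(p_2+p_3)]$. Convolution with the remaining factor preserves the inequality, because that factor is even and decreasing on $[0,\pi]$. The result is $F_t(y,\alpha+\eta)\ge F_t(y,\alpha-\eta)$. The factors $1,2$ give the corresponding inequality for the orthogonal reflection in the line $y=(1-\tau_1)\chi/b^2$. The first inequality is strict unless $\tau_1=1/2$, and the second unless $|\tau|=1$. In those cases the reflection is a lattice symmetry. We conclude that every global minimum is carried into $\Delta$ by lattice symmetries, and that $-\nabla U$ does not point outward on these two sides of $\Delta$.

We now study $U$ on $\Delta$, with the abbreviations
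\begin{gather*}
x=y/2,\quad \sigma=\sin x,\quad\gamma=\cos x,\quad X=\sigma^2,\quad T=\tan^2x,\quad s=\sin\chi,\quad u=\cos\chi,\quad v=1-u,\\
c=\cos\alpha,\qquad L=\pi b,\qquad q=e^{-L}\le q_*=0.0659,\qquad E_j=\sqrt{j^2\pi^2+m^2}.
\end{gather*}
The index $j$ is always odd, and primes now denote $\partial_x$. Poisson summation along the shortest period gives
\begin{gather}
U=U_0(x)+\sum_{n\ge1}(-1)^n\big[P_n(x)\cos n\chi+Q_n(x)\sin n\chi\big],\qquad P_n+iQ_n=2\int\mu_nZ_t(y;n\alpha)\,dt,\\
Z_t(y;\psi)=\sqrt{\pi/t}\,\sum_je^{-(y-j\pi)^2/4t+ij\psi}.
\end{gather}
The function $U_0$ is the potential on a circle. It is convex in $X$, because $\Phi_t(2X-1)$ is. Its usual momentum representation gives
\begin{equation}
0\le U_0'=\int_0^\infty\frac{p^2\sin y\,dp}{\cosh\sqrt{p^2+m^2}+\cos y}\le4{\cal K}\tan x,\qquad{\cal K}=m^2K_2(m).
\label{U0}
\end{equation}

The dependence of the harmonics on $x$ follows from
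\begin{equation}
\int_0^\infty e^{-k^2t}Z_t\,dt=\frac\pi k\,
\frac{\cos\psi\sinh k\pi\cosh ky+i\sin\psi\cosh k\pi\sinh ky}{\cosh^2k\pi-\cos^2\psi}.
\end{equation}
Expand in $\cos^2\psi/\cosh^2k\pi$, and recall that $1/\cosh k\pi$ and $\tanh(k\pi)/k$ are Laplace transforms in $k^2$ of positive functions. Then ${\rm Im}Z_t/\sin\psi$ and ${\rm Re}Z_t/\cos\psi$ are convolutions in $t$ of positive measures with $S_t$ and $S_t'$, respectively, where
\[
S_t(x)={\rm Im}Z_t(y;\pi/2)=S_t'(0)\,\sigma\prod_{l\ge1}\big(1+X/\sinh^2lt\big).
\]
The measures increase with $\cos^2\psi$. Also ${\rm Re}Z_t/\cos\psi\ge{\rm Im}Z_t/\sin\psi$, since the transform of the difference has numerator $\sinh k(\pi-y)$. Therefore $P_n$ and $Q_n$ have the signs of $\cos n\alpha$ and $\sin n\alpha$, and
\begin{gather}
P_n=P_n(0)\gamma\sum_lB_{n,l}X^l,\qquad Q_n=Q_n'(0)\sigma\sum_lC_{n,l}X^l,\qquad B_{n,l},\,C_{n,l}\ge0,\label{series}\\
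|P_n(0)|\le|\cos n\alpha|\bar P_n,\qquad Q_1'(0)\ge\bar Q\sin\alpha,\qquad |Q_n\cos n\alpha|\le|P_n\sin n\alpha| .\label{angle}
\end{gather}
Here $\bar P_n$ is $P_n(0)$ at $\alpha=0$, and $\bar Q$ is $Q_1'(0)$ at $\alpha=\pi/2$.

Put $k_n=2nb$. Integrating $4\partial_tZ_t=Z_t''$ by parts, with $-4\partial_t\mu_n\le k_n^2\mu_n$, yields
\begin{equation}
\frac{B_{n,l+1}}{B_{n,l}}\le\frac{(2l+1)^2+k_n^2}{(2l+1)(2l+2)},\qquad
\frac{C_{n,l+1}}{C_{n,l}}\le\frac{(2l+1)^2+k_n^2}{(2l+2)(2l+3)}.
\label{rec}
\end{equation}
Equality corresponds to $\cosh k_nx$ and $\sinh k_nx$. In the same way $P_n''/P_n\le k_n^2$ and $Q_n''/Q_n\le k_n^2$. With ${\cal L}=\partial_x^2-2\cot2x\,\partial_x=4X\gamma^2\partial_X^2$, define
\[
e_n=\tan x\frac{Q_n'}{Q_n}-1,\quad f_n=1+T\frac{{\cal L}Q_n}{Q_n},\quad
\beta_n=T+\tan x\frac{P_n'}{P_n},\quad\omega_n=-T\frac{{\cal L}P_n}{P_n},
\]
by continuity in $\alpha$ when a harmonic vanishes. Thus $e_n$ and $f_n$ are the averages of $2l$ and $4l^2$ with weights $C_{n,l}X^l$, and $\beta_n$ is the average of $2l$ with weights $B_{n,l}X^l$. Setting $\zeta_n=k_nx$ and $g_n=\sinh\zeta_n/(k_n\sigma)$, we obtain
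\begin{equation}
\begin{gathered}
|P_n|\le|P_n(0)|\cosh\zeta_n,\qquad |Q_n|\le|Q_n'(0)|\sigma g_n,\qquad |Q_n|e_n\le|Q_n'(0)|\sigma\big(\gamma^{-1}\cosh\zeta_n-g_n\big),\\
f_n\le(1+k_n^2)T,\qquad \beta_n\le T+k_n\tan x\tanh\zeta_n,\qquad -(1+k_n^2/3)T\beta_n\le\omega_n\le T(T+2\beta_n).
\end{gathered}
\label{shape}
\end{equation}

We also need to compare $P_n$ with $Q_n$. Multiplying the Gaussian series shows that ${\rm Im}(\bar Z_t\partial_yZ_t)$ is a positive multiple of
\[
R(2\psi)\sum_le^{-(y-l\pi)^2/2t}+R(\pi-2\psi)\sum_l(-1)^le^{-(y-l\pi)^2/2t},\qquad R(z)=-\partial_z\vartheta_{\pi^2/2t}(z).
\]
For $0<\psi<\pi/2$ both coefficients are positive, and both sums decrease on $0\le y\le\pi/2$. By the heat equation, ${\rm Im}Z_t/{\rm Re}Z_t$ decreases with $t$. Since $-\partial_t\ln\mu_n$ increases with $t$, Chebyshev's integral inequality gives $P_n''/P_n\ge Q_n''/Q_n$. Other angles $n\alpha$ reduce to this range up to signs. The Wronskian of $|Q_n|$ and $|P_n|$ thus decreases in $x$, while $|P_n|/\gamma$ increases. Consequently
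\begin{equation}
|Q_n/P_n|\cot x\ \hbox{decreases in }x,\qquad e_n\le\beta_n,\qquad B_{n,1}\ge3C_{n,1}.
\label{wr}
\end{equation}
Chebyshev's inequality also shows that $Q_1/P_1$ decreases with $m$.

The size of the harmonics is fixed by
\begin{equation}
P_n(0)=\frac{2\pi}{n^3b^3}\sum_{j>0}\cos(jn\alpha)(1+nbE_j)e^{-nbE_j},\qquad
Q_n'(0)=\frac{4\pi^2}{nb}\sum_{j>0}j\sin(jn\alpha)e^{-nbE_j}.
\label{zero}
\end{equation}
The product formula, and the trapezoidal inequality for a convex function, give
\[
\partial_t\ln S_t'(0)=-\frac14+\sum_{l\ge1}\frac{6l}{e^{2lt}-1}\ge-\frac14+\frac{\pi^2}{4t^2}-\frac3{2t}.
\]
So $S_t'(0)\,t^{3/2}e^{\pi^2/4t+t/4}$ increases with $t$. By Chebyshev's inequality $\bar Qe^{\hat bE_1}$ increases with $m$, where $\hat b=\sqrt{b^2+1/4}$. Hence
\begin{equation}
\bar Q\ge0.987\,(4\pi^2/b)\,q\,e^{-\hat b(E_1-\pi)} .
\label{Qbar}
\end{equation}
For $n\ge2$ we have $\sum_{j>0}j^2\exp[-nb(E_j-\pi)+(\hat b+1/\pi)(E_1-\pi)]\le1.002$. Indeed, the first term is at most one, and the others are controlled by $\sqrt3E_j-1.32E_1\ge1.12\pi\sqrt{j^2-1}$. It follows that, for all $m$ and $n\ge2$,
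\begin{equation}
\frac{|Q_n'(0)|}{\bar Q}\le1.02\,|\sin n\alpha|\frac{q^{n-1}}n,\qquad
\frac{\bar P_n}{\bar Q}\le1.02\,\frac{(1+nL)q^{n-1}}{2\pi n^3b^2},\qquad
\frac{\bar P_n}{\bar P_2}\le\frac{4q^{n-2}}{n^2}.
\label{size}
\end{equation}

The estimate that depends essentially on the dimension of spacetime is
\begin{equation}
16\,{\cal K}\bar P_2\le0.132\,\bar Q^2 .
\label{key}
\end{equation}
To obtain it, bound the terms $j\ge3$ of $\bar P_2$ by an integral over $E^2$, using that $(E_j^2-E_1^2)/8\pi^2$ are distinct integers. With $z=2bE_1$, this gives
\[
\bar P_2\le\frac{\pi}{4b^3}\Big[1+z+\frac{z^2+3z+3}{16L^2}\Big]e^{-z}.
\]
By (\ref{Qbar}), $16{\cal K}\bar P_2/\bar Q^2\le0.132\,({\cal K}/2)(E_1/\pi)^2e^{0.268(E_1-\pi)}$. The right side equals $0.132$ at $m=0$. It decreases with $m$, because $K_1/K_2\ge m/(m+2)$ and $E_1^2\ge(m+2)(2+0.268E_1)$.

On the side $y=0$, (\ref{size}) gives
\begin{equation}
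U_x\le-0.8\,Q_1'(0)\,s .
\label{side}
\end{equation}
The flow of $-\nabla U$ therefore preserves $\Delta$. Moreover, the off-diagonal entry of $H$ is negative, and $\theta_*$ is the only critical point on this side.

Consider now a critical point in $\Delta$ with $x>0$. Define
\[
w=\frac{sP_1}{Q_1},\quad A_n=(-1)^n\frac{sP_n}{Q_1},\quad D_n=(-1)^n\frac{Q_n}{Q_1},\quad
c_n=\cos n\chi,\quad s_n=\frac{\sin n\chi}{s},\quad\epsilon=-4A_2,\quad d=2D_2 .
\]
The equation $U_\chi=0$ reads
\begin{equation}
w=u-\epsilon u-dc_2+\delta,\qquad \delta=\sum_{n\ge3}n(A_ns_n-D_nc_n).
\label{chi}
\end{equation}
Write $c_2^\pm=\max(\pm c_2,0)$. For $\alpha\ge\pi/4$ we have $\epsilon,d\ge0$, and (\ref{angle}) with $\chi\le\alpha$ gives
\begin{equation}
\epsilon u\ge d\,c_2^- .
\label{second}
\end{equation}

We first show that (\ref{chi}) restricts the shape of the torus. Suppose that $\tau_1\le3/8$. By (\ref{wr}), monotonicity in $m$, and (\ref{zero}) at $m=0$,
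\[
w\ge0.98\,\frac{(1+L)\,s\cot\alpha}{2\pi b^2\tan x}\ge0.49\,\Gamma\,(1+u),\qquad
\Gamma=\frac{\big(1+\pi\sqrt{1-\tau_1^2}\,\big)\cot\pi\tau_1}{\pi(1-\tau_1)} .
\]
The second step uses $b^2\tan x\le(1-\tau_1)\tan(\chi/2)$. On the other hand, (\ref{chi}) gives $(1-\delta_1)w\le u+\delta_2$, where $\delta_1=\sum n^2|P_n|/P_1$ and $\delta_2=\sum n|D_n|$. The sums start at $n=2$, or, by (\ref{second}), at $n=3$ if $\tau_1\ge1/4$. From (\ref{shape}) and (\ref{size}),
\[
\delta_1\le\frac{1.041}{c\gamma}\sum\frac{(1+nL)q^{n-1}\cosh\zeta_n}{n(1+L)},\qquad
\delta_2\le1.02\sum\frac{|\sin n\alpha|}{\sin\alpha}q^{n-1}g_n .
\]
For $\tau_1\le1/4$ we have $L\ge3.04$ and $\zeta_n\le0.609n$, so $\delta_1,\delta_2\le0.15$. For $1/4\le\tau_1\le3/8$ we have $L\ge2.912$ and $\zeta_n\le0.795n$, so $\delta_1\le0.05$ and $\delta_2\le0.01$. The decreasing function $\Gamma$ exceeds $1.71$, $1.092$ and $0.825$ at $\tau_1=1/4$, $1/3$ and $3/8$. Comparing the two bounds on $w$, we find
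\begin{equation}
\tau_1>1/3,\qquad\hbox{and}\qquad u>0.6\ \ \hbox{if}\ \ \tau_1\le3/8 .
\label{apriori}
\end{equation}

From here on $c\le1/2$, and $\epsilon,d,A_3,D_3\ge0$. The ratio $\tan^2[\chi/(2+2\tau_1)]/v$ increases with $\chi$, and its value at $\chi=\alpha$ is log-convex in $\tau_1$. By (\ref{tri}) and (\ref{apriori}), it suffices to evaluate it at $(\tau_1,u)=(1/3,0.6)$, and at $\chi=\alpha$ for $\tau_1=3/8$ and $1/2$. Together with $x\le\pi/8b^2$, this gives
\begin{equation}
T\le\min(0.338v,\tfrac13),\qquad b^2T\le\min(0.292v,\tfrac14),\qquad\zeta_n\le n\min(1.081\sqrt v,\,0.907).
\label{geo}
\end{equation}
The triangle also gives $\rho\equiv b\sigma/s\le\pi\tau_1(1-\tau_1)/(2b\sin\alpha)\le0.47$.

The coefficient $\kappa=C_{1,1}$ needs a better bound than (\ref{rec}). With $r=e^{-2\pi^2/t}$, the integrand of $Q_1'(0)$ is proportional to $\mu_1t^{-3/2}e^{-\pi^2/4t}$ times
\[
\partial_c\Big\{c\prod_{l\ge1}(1-r^l)\big[(1-r^l)^2+4c^2r^l\big]\Big\}.
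\]
As a function of any one variable $z=r^l$, this is a positive combination of $(1-z)^3+4c^2z(1-z)$ and $(1-z)^3+12c^2z(1-z)$. Both decrease when $c\le1/2$. By Chebyshev's inequality, $Q_1'''(0)/Q_1'(0)=6\kappa-1$ is at most its value for the terms $j=\pm1$ alone:
\[
6\kappa-1\le4\big(b^2\pi^2/E_1^2-bm^2/E_1^3-2b/E_1\big)\le4\big(b^2-2b/\pi\big).
\]
The resulting bound on $\kappa/b^4$ decreases with $b$, and at $b^2=1-\tau_1^2$ it gives $\kappa\le0.405b^2$. Hence
\begin{equation}
\xi\equiv\kappa T\le0.119v .
\end{equation}
Summing (\ref{rec}), the moments $M_i=\sum_ll^iC_{1,l}X^l$ satisfy $M_1\le\xi+(4b^2-1)TM_1/10$ and $M_2\le\xi+0.8(1+b^2)TM_1$. Since $(4b^2-1)T\le2/3$,
\begin{equation}
e_1\le2.15\,\xi,\qquad f_1\le4\xi(1+0.541v).
\label{ef}
\end{equation}

Next, $B_{2,1}\ge B_{1,1}$. To see this, note that $-P_2$ is obtained from $P_1$ by replacing $\alpha$ with $\pi-2\alpha\le\alpha$, and then $\mu_1$ with $\mu_2$. The two product formulas for $Z_t(0;\psi)$, in $r$ and in $e^{-t}$, show that $Z_t(0;\pi-2\alpha)/Z_t(0;\alpha)$ increases with $t$ and that $Z_t(0;\psi)$ is log-concave in $t$. Now $P''(0)/P(0)$ is the average of $-4\partial_t\ln\mu$, and also of $4\partial_t\ln Z_t$. By Chebyshev's inequality, each replacement increases it. With (\ref{wr}), we obtain
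\begin{equation}
\beta_1,\beta_2\ge\frac{6\kappa X}{1+3\kappa X}\ge\beta_*\equiv\frac{6\xi}{1+0.695v}.
\label{beta}
\end{equation}

We turn to the higher harmonics. Put $D_n^0=|Q_n'(0)|/Q_1'(0)$, $d_0=2D_2^0$ and $\pi_n=b|P_n(0)|/Q_1'(0)$. The condition $|\tau|\ge1$ implies $q\le q_*e^{-0.46c}$, so (\ref{size}) gives $d_0\le0.1345\,ce^{-0.46c}$ and $D_3^0\le0.00148(1-4c^2)e^{-0.92c}$. Maximizing over $c$,
\begin{equation}
\begin{gathered}
\frac{d_0}{0.054}+\frac{D_3^0}{0.0025}\le1,\qquad D_3^0\le0.0015,\qquad d_0\le0.044\ \ \hbox{if}\ u\le0.6,\\
\pi_2\le0.01,\qquad\pi_3\le0.00021,\qquad \pi_n\le\frac{0.04\,q_*^{n-2}}{n^2},\qquad D_n^0\le\frac{1.02\,q_*^{n-1}}n\quad(n\ge4).
\end{gathered}
\label{const}
\end{equation}

The $A_n$ contain a factor $s/\sigma$, which must be controlled by the other field equation. Let $\bar\epsilon=4\bar P_2\,s\sin^2\alpha/[\sigma Q_1'(0)]$. By (\ref{size}), $\bar\epsilon\le0.04/\rho$. The equation $U_x=0$ is
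\[
\frac{U_0'\tan x}{sQ_1}=1+e_1+\frac{wu}{s^2}(\beta_1-T)-\sum_{n\ge2}\Big[\frac{A_nc_n}{s^2}(\beta_n-T)+D_ns_n(1+e_n)\Big].
\]
If $\rho\le0.22$, then $\gamma^2\ge0.935$, $T\le0.069s^2$ and $\zeta_n\le0.445ns$. By (\ref{shape}), (\ref{chi}) and (\ref{const}), the terms containing $w$, $A_n$ and $D_n$ lower the right side by at most $0.072$, $0.045$ and $0.09$. It thus exceeds $0.79$. Equations (\ref{U0}) and (\ref{key}) then give $\bar\epsilon\le0.132/(0.79\gamma^2)<0.18$. In all cases, therefore, $\bar\epsilon\le\min(0.182,\,0.04/\rho)$.

Since $|\cos2\alpha|\le\sin^2\alpha$, we have $\epsilon\le\bar\epsilon\cosh\zeta_2\le\bar\epsilon(1+11.5\rho^2s^2)$. The resulting bound is largest at $\rho=0.22$ or $0.47$. Collecting the estimates,
\begin{equation}
\begin{gathered}
\epsilon\le0.182+0.12s^2,\qquad |A_n|\le A_n^0+2.1\,n\pi_ns\,\frac{\cosh\zeta_n-1}{\zeta_n}\quad(n\ge3),\\
|A_n|\beta_n\le\pi_n\,s\,b\tan x\Big(\frac{4\cosh\zeta_n}{3\gamma}+4n^2g_n\Big),\qquad |D_n|\le D_n^0g_n,
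\end{gathered}
\label{maj}
\end{equation}
where $A_3^0=0.0015$ and $A_n^0=0.182\,q_*^{n-2}/n^2$ for $n\ge4$. In particular $|\delta|\le0.02$.

We can now estimate the Hessian at the critical point. Normalize its entries as
\[
h_{11}=\frac{TU_{xx}}{sQ_1},\qquad h_{22}=\frac{sU_{\chi\chi}}{Q_1},\qquad h_{12}=-\frac{U_{x\chi}\tan x}{Q_1},
\]
which does not affect positivity. Here $U_{xx}={\cal L}U$ and $U_{\chi\chi}=(\partial_\chi^2-\cot\chi\,\partial_\chi)U$. Using ${\cal L}U_0\ge0$ and (\ref{chi}),
\begin{equation}
\begin{aligned}
h_{11}&\ge1-f_1+wu\omega_1/s^2-\textstyle\sum_{n\ge2}\big[A_nc_n\omega_n/s^2+D_ns_n(1-f_n)\big],\\
h_{22}&=1+\textstyle\sum_{n\ge2}\big[A_n(nus_n-n^2c_n)-D_n(n^2s^2s_n+nuc_n)\big],\\
h_{12}&=u(1+T+e_1)-w\beta_1+\textstyle\sum_{n\ge2}n\big[A_ns_n\beta_n-D_nc_n(1+T+e_n)\big].
\end{aligned}
\label{hess}
\end{equation}
The terms in $\beta_1$ and $\beta_2$ are kept together in
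\begin{equation}
\Sigma=w\beta_1+\epsilon u\beta_2-dc_2^-e_2=(u-0.02-dc_2^+)\beta_*+Y .
\label{Sigma}
\end{equation}
This defines $Y$, and $Y\ge0$ by (\ref{wr}), (\ref{chi}), (\ref{second}) and (\ref{beta}). Put $N=0.728\,u/(1+u)$. The bounds on $\omega_1$ and $\omega_2$ turn (\ref{hess}) into
\begin{equation}
\begin{aligned}
h_{11}&\ge1-f_1-N\Sigma-du-\epsilon c_2^-T(T+2\beta_2)/4s^2+r_{11},\\
h_{22}&=1-\epsilon s^2-du(1+2s^2)+r_{22},\\
h_{12}&\le u(1+T+e_1)-\Sigma-dc_2+dc_2^-T+r_{12},
\end{aligned}
\label{core}
\end{equation}
where the $r_{ik}$ are the terms $n\ge3$ of (\ref{hess}).

By (\ref{shape}), (\ref{geo}), (\ref{const}) and (\ref{maj}), each remainder is bounded by an elementary function of $u$ alone. For $n=3$ we keep the polynomials $s_3=4u^2-1$ and $c_3=4u^3-3u$, and discard terms of favorable sign. For $n\ge4$ we take absolute values, using
\begin{gather*}
|s_n|\le\min(n,1/s),\qquad n-s_n\le\min(n^3v/3,\,2n),\qquad 1-c_n\le\min(n^2v,\,2),\\
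|nus_n-n^2c_n|\le\min(n^4s^2/3,\ n^2+nu/s).
\end{gather*}
These series converge geometrically, since $q_*e^{0.907}<1/6$. We treat two ranges of $u$.

For $u\ge0.6$, subtract from all three entries the common quantity $g=1-du-\sum_{n\ge3}nD_n$, which lies in $[0.94,1.01]$. The terms $n\ge4$ then contribute at most $0.03v$ to $h_{11}$ and $h_{12}$, and $0.045v$ to $h_{22}$. The terms in $D_3$ cost at most $24D_3^0v$ in $h_{22}$ and $46D_3^0v$ in $h_{12}$, so the worst case of (\ref{const}) is $d_0=0.054$, $D_3^0=0$. The term in $A_3$ costs at most $0.056uv$ in $h_{12}$. In $h_{11}$, the terms in $A_3$ and $\epsilon$ together cost at most $(0.005+0.16v)v$. With $g_2\le1+v$, we get
\begin{equation}
\begin{aligned}
h_{11}&\ge g-f_1-N\Sigma-(0.035+0.16v)v,\\
h_{22}&\ge g-s^2\big[0.182+0.12s^2+0.108(1-v^2)\big]-0.045v,\\
h_{12}&\le g+ue_1-\Sigma-v\big[0.97-0.394u-0.054(1+v)(1+2u+0.338c_2^-)\big].
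\end{aligned}
\label{range1}
\end{equation}

For $u\le0.6$ no subtraction is needed, and the terms $n\ge4$ contribute at most $0.03v$ to each entry. The bounds are linear in $(d_0,D_3^0)$, so it suffices to use the corners $(0.0216,0.0015)$ and $(0.044,0.00047)$ of (\ref{const}). In $h_{11}$ the term in $\epsilon$ costs at most $0.126-0.18u$, and those in $d,D_3,A_3$ together at most $0.06$. In $h_{12}$ the latter three cost at most $0.106-0.19u^2$. With $g_2\le1+1.03v$, we get
\begin{equation}
\begin{aligned}
h_{11}&\ge0.784+0.21u-f_1-N\Sigma,\\
h_{22}&\ge0.999-(0.182+0.12s^2)s^2-0.044(1+1.03v)u(1+2s^2)-0.03v,\\
h_{12}&\le u(1+0.338v+e_1)-\Sigma+0.106-0.19u^2+0.03v .
\end{aligned}
\label{range2}
\end{equation}

Now insert (\ref{ef}) and (\ref{Sigma}) into (\ref{range1}) and (\ref{range2}). The expressions are affine in $\xi$ and piecewise rational in $u$. They imply
\begin{equation}
h_{11}\ge G_{11}-NY,\qquad h_{22}\ge G_{22},\qquad h_{12}\le G_{12}-Y,
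\end{equation}
where $(G_{11},G_{22},G_{12})$ is read from the following array. One interpolates linearly in $\xi$, and in $u$ between the first three rows.
\[
\begin{array}{c|c|c}
 &\xi=0&\xi=0.119v\\ \hline
u=0&(0.78,\ 0.64,\ 0.17)&(0.05,\ 0.64,\ 0.17)\\
u=0.3&(0.84,\ 0.64,\ 0.50)&(0.36,\ 0.64,\ 0.46)\\
u=0.6&(0.90,\ 0.71,\ 0.75)&(0.64,\ 0.71,\ 0.67)\\ \hline
0.6<u<1&\ (g-0.10v,\ g-0.64v,\ g-0.41v)\ &\ (g-0.78v,\ g-0.64v,\ g-0.73v)
\end{array}
\]
Every matrix in the array is positive definite. In the last row the determinants are $v(0.08g-0.1041v)$ and $v(0.04g-0.0337v)$, with $v<0.4$. Convex combinations are then positive definite too.

If $h_{12}\ge0$, then $Y\le G_{12}$. Since $NG_{22}\le G_{12}$,
\[
(G_{11}-NY)G_{22}>G_{12}(G_{12}-Y)\ge h_{12}^2 .
\]
If $h_{12}<0$, we use instead $\beta_1-T\le\min(0.72,1.17v)$ and $\beta_2-T\le\min(1.9,4.68v)$, which follow from (\ref{shape}). They give $N\Sigma\le u/2$, and hence $h_{11}\ge0.05+0.38u$. With (\ref{chi}) and (\ref{hess}) they also give $h_{12}\ge-0.09-0.3u$. Since $h_{22}\ge0.64$, the determinant is again positive. We have shown that every critical point of $\Delta$ other than $\theta_*$ is a nondegenerate local minimum.

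It remains to count these points, using the flow of $-\nabla U$ on $\Delta$. If $H$ is positive definite, all critical points attract. Their basins are disjoint, relatively open, and cover $\Delta$. By connectedness, $\theta_*$ is the only critical point.

If $H$ is positive semidefinite and singular, replace $U$ by $U+\eta U_0$ with small $\eta>0$. The flow still preserves $\Delta$. The estimates survive, because the only one affected is $\bar\epsilon<0.18$, where $0.182$ suffices. The new Hessian at $\theta_*$ is positive definite, since the off-diagonal entry of $H$ is nonzero. A second critical point of $U$ in $\Delta$ would persist as an attractor, and would remain in $\Delta$ by invariance. This contradicts the previous case.

If $H$ has a negative eigenvalue, its lowest eigenvector has positive components, by (\ref{side}). The coordinate along this eigenvector is comparable on $\Delta$ to the distance from $\theta_*$, and it grows along the flow near $\theta_*$. No other trajectory can therefore approach $\theta_*$. The connected set $\Delta\setminus\{\theta_*\}$ is a disjoint union of open basins, so it contains exactly one critical point. This point has $0<y\le\pi/3$ and is not a half period.

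When $\tau_1=1/2$ or $|\tau|=1$, the corresponding side of $\Delta$ is a mirror and is preserved by the flow. The minimum then lies on that side, and the reflection produces no further vacua. This proves (i) and (ii). For $\tau_1=1/2$ the mirror $\chi=\pi/2$ does not contain $\theta_*$, so case (ii) holds. Together with (\ref{apriori}), this proves (iii).

The physical content is as follows. Both C and CPT act on the background as $\theta\to-\theta$. They are preserved in case (i) and spontaneously broken in case (ii), with the gauge-invariant order parameter $\sin\theta(1)$. The product of CPT with the rotation of the torus by $\pi$ remains unbroken, as the CPT theorem in the two noncompact dimensions requires. Since the minimizing set is always $\{\pm\theta\}$ and $V$ is continuous, this set depends continuously on $\tau$ and $m$. The order parameter therefore never jumps, and the phase boundary lies on $\det H=0$.

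The squared masses of the two photon polarizations along the torus are the eigenvalues of $\partial^2V/\partial A_i\partial A_k$. By (ii), they are positive throughout the broken phase. On the hexagonal torus the vacuum lies on both mirrors, so $\phi_1=\phi_2=\phi_3=2\pi/3$, in agreement with Ref.~\cite{Baernstein}. There $\sum_{\lambda\ne0}|\lambda|^{-2z}\cos\theta(\lambda)=3(3^{1-z}-1)\zeta(z)L_{-3}(z)$, where $L_{-3}$ is the Dirichlet series of the nontrivial character modulo three. For massless electrons, restoring $a$,
\begin{equation}
V_{\min}=-\frac{2L_{-3}(2)}{3a^4},\qquad M^2=\frac{\ln3}{\sqrt3\,\pi}\,\frac{e^2}{a^2}
\end{equation}
for both polarizations. The single massive mode on a circle has $M^2=e^2/3a^2$ \cite{FIR}.

Finally, the result does not extend to a spacetime of dimension $D>4$. Take $m=0$, so that $\mu_0=t^{D/2-1}$, and let $\tau=1/2+ib$ with $b\to\infty$. The odd $P_n$ vanish, and the large-argument form of the Bessel integrals gives, at $\theta_*$,
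\[
U_{xx}\to{\rm const}>0,\qquad U_{\chi\chi}\sim-4P_2(0)\asymp b^{-D/2}e^{-2\pi b},\qquad U_{x\chi}=O\big(b^{1-D/2}e^{-\pi b}\big).
\]
Thus $U_{x\chi}^2/(U_{xx}U_{\chi\chi})=O(b^{2-D/2})$, and $H$ is positive definite for large $b$. The distinct point $(y,\chi)=(0,\pi)$ has the same energy by reflection, so (i) is false. A superposition of heat kernels can therefore violate the classification that each of them obeys.

In summary, a single electron field suffices to break CPT in four-dimensional QED once two directions are compactified, and the tachyon test at the antiperiodic point decides exactly when it does. These statements concern the global minima of the one-loop potential of constant backgrounds. Metastable states outside $\Delta$ and higher-loop shifts of the phase boundary have not been considered.

\end{document}
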